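\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restated}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\enc}{\mathsf{enc}}
\newcommand{\chk}{\mathsf{Check}}

\title{An Elementary Proof of the Nonuniform Cook--Levin Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krapivin, Przybocki, and Subercaseaux recently proved that a nondeterministic
RAM computation that takes time $t$ and reads $b$ out of $m$ advice bits can be
turned, in deterministic polynomial time, into a CNF formula with
$\Ot(t+\sqrt{mb})$ clauses. Their construction depends on the explicit
dispersers of Ta-Shma, Umans, and Zuckerman. We prove the full theorem without
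dispersers, expanders, or matchings. We store each block of advice as a
Reed--Solomon codeword and use a different linear hash function at each
position of the codeword, which costs no additional clauses. Collisions then
become erasures, and all the pseudorandomness we need follows from one
application of Parseval's identity.
\end{abstract}

\section{Introduction}

How many clauses does a CNF formula need in order to consult a large fixed
table? For computations that use no table, Robson's version of the Cook--Levin
theorem~\cite{Rob91} gives a number of clauses that is quasilinear in the
running time. A table of $m$ bits can be added at the price of $\Ot(m)$ further
clauses.\footnote{We write $\Ot(g)$ for $g$ times a polylogarithmic factor in
$g$, $\lg$ for the binary logarithm, and $[n]$ for $\{1,\dots,n\}$.} Krapivin,
Przybocki, and Subercaseaux~\cite{KPS26} discovered that the price is much
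lower when only a few entries are read on each input. The relevant notion of
size is the following.

\begin{definition}[Encoding]
A CNF formula $\varphi(\vec x,\vec w)$ \emph{encodes}
$f\colon\{0,1\}^n\to\{0,1\}$ if $f^{-1}(1)$ is exactly the set of $\vec x$ for
which some assignment to the \emph{auxiliary} variables $\vec w$ satisfies
$\varphi$. The least number of clauses in such a formula is $\enc(f)$. Clauses
may have any width.
\end{definition}

\subsection{Our results}

We give a new proof of the main theorem of~\cite{KPS26}. It concerns
nondeterministic RAM machines with advice (ANRAM), whose definition we recall
in Section~\ref{sec:model}.

\begin{theorem}[\cite{KPS26}]\label{thm:main}
Suppose that an ANRAM machine with $m$ bits of advice evaluates
$f\colon\{0,1\}^n\to\{0,1\}$ in time $t\ge n$, reading at most $b$ advice bits
per input. Then $\enc(f)=\Ot(t+\sqrt{mb})$. Given the advice, a deterministic
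algorithm finds an encoding of this size in time polynomial in $n+t+m$.
\end{theorem}

The proof quotes two results: Robson's theorem, which is the case $m=0$ and is
also the starting point of~\cite{KPS26}, and the textbook algorithm for
evaluating a polynomial at many points. Everything else is proved in
Section~\ref{sec:proof}. The advice enters our formula through a single family
of clauses, displayed in~\eqref{eq:clauses}.

\subsection{Why avoid the expander?}

The proof in~\cite{KPS26}, which is the only one we know of, needs a bipartite
graph of polylogarithmic left degree in which any $b$ addresses can be matched
into a common pool of $O(b)$ slots. Given this graph, their argument is short:
it combines Hall's theorem with an encoding of sparsely supported functions,
one for each slot. The depth lies in the graph. A random graph would prove that
the encoding exists, but for the deterministic construction they invoke a lemma
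of Teutsch~\cite{Teu14}. That lemma is derived from the disperser of Ta-Shma,
Umans, and Zuckerman~\cite{TUZ07}, which is itself a composition of condensers
and extractors. Substituting the simpler expanders of Guruswami, Umans, and
Vadhan~\cite{GUV09} loses a polynomial factor, since at polylogarithmic degree
they use about $b^{1+\alpha}$ slots for a constant $\alpha>0$.

Our encoding needs no such graph. It also does without the encoding of sparse
functions and the at-most-one constraints on which that encoding is built.

\subsection{Related work}

From~\cite{KPS26} we take the reduction of Theorem~\ref{thm:main} to checking
$b$ table entries, which is a mass-production problem in the sense of
Uhlig~\cite{Uhl74}. We also take the idea of hashing the queries, and the
device of reading a table through wide clauses over selector variables.

Our other tools are classical. Treating collisions as erasures in a code goes
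back at least to Massey and Mathys~\cite{MM85} in multiple-access
communication, and coding a table so that many entries can be read at once is
the theme of batch codes~\cite{IKOS04}. Goldreich and Wigderson~\cite{GW97}
showed that sets of high density can be hashed by very small families.
Lemma~\ref{lem:collisions} is a statement of this type, and we claim no novelty
for it. It uses the root-counting idea behind the small-bias spaces of Alon,
Goldreich, H{\aa}stad, and Peralta~\cite{AGHP92}, and its Fourier calculation
is the usual one for extraction with small-bias families (see Dodis and
Smith~\cite{DS05}). Serving half of the remaining requests in each round, as in
Lemma~\ref{lem:partition}, is also standard (see, e.g.,~\cite{Teu14}). Our
contribution is the observation that wide clauses provide a separate hash
function for every codeword position for free, and that this makes these
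elementary tools sufficient.

\section{Technical Overview}

Cut the advice into about $\sqrt{mb}$ blocks of about $q\approx\sqrt{m/b}$ bits
each, and give every block a selector variable. To read one block, select it
and no other. For each position in the block, a clause saying ``if a $1$ is
reported here, then some selected block has a $1$ here,'' together with the
analogous clause for $0$, forces the report to be truthful. This takes $O(q)$
clauses.

To read $b$ blocks, hash the blocks into about $b$ buckets and write these
clauses once for each bucket. The total is $O(bq)=O(\sqrt{mb})$, as desired.
However, a report can be trusted only if its bucket contains just one selected
block, and any fixed hash function fails on some sets of queries. If we offer
each block several buckets, we need a selector for each option, so we can
afford only polylogarithmically many options. This is the kind of requirement
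that leads to dispersers.

The way out is that the clauses for different positions need not group the
selectors in the same way. We can use $q$ hash functions, one per position,
without adding any variable or clause. A collision now hides only one position
of a block. If blocks are stored as Reed--Solomon codewords, then we may lose
half of the positions and still determine the whole block.

What remains is to hash a universe of size $bq$ into $b$ buckets using $q$
functions, so that a typical selected block has few collisions. This is easy,
because we now have as many functions as there are blocks in a bucket.
Lemma~\ref{lem:collisions} shows that an explicit linear family gives
$O(\lg m)$ collisions per block and position, on average.
Lemma~\ref{lem:partition} removes this last factor by splitting the selected
blocks into $O(\lg^2 m)$ groups, each with its own copy of the clauses.

\section{Encoding Computation with Advice}\label{sec:proof}

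This section contains the complete proof.

\begin{restated}
Suppose that an ANRAM machine with $m$ bits of advice evaluates
$f\colon\{0,1\}^n\to\{0,1\}$ in time $t\ge n$, reading at most $b$ advice bits
per input. Then $\enc(f)=\Ot(t+\sqrt{mb})$. Given the advice, a deterministic
algorithm finds an encoding of this size in time polynomial in $n+t+m$.
\end{restated}

We use the following two results. In the first, RAM machines have a fixed
finite program and are charged according to the logarithmic cost criterion.

\begin{theorem}[Robson~\cite{Rob91}]\label{thm:robson}
Fix a nondeterministic RAM machine $\mathcal M$. The function on $\{0,1\}^n$
that indicates whether $\mathcal M$ accepts within time $T$ has an encoding with
$\Ot(n+T)$ clauses, computable deterministically in time polynomial in
$n+T$.\footnote{Robson states his reduction for a given input; the form with
free input variables is the one used in~\cite{KPS26}. It also follows by
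simulating $\mathcal M$ on a nondeterministic Turing machine~\cite{GS89},
converting that machine into a circuit~\cite{PF79}, and applying Tseitin's
transformation.}
\end{theorem}

\begin{theorem}[Multipoint evaluation {\cite[Sections 8.3 and 10.1]{GG13}}]
\label{thm:fft}
Over any field, a polynomial of degree less than $q$ can be evaluated at $q$
given points by a deterministic algorithm that performs $\Ot(q)$ field
operations.
\end{theorem}

\subsection{The machine model}\label{sec:model}

We use the definition in~\cite{KPS26}. An ANRAM machine consists of an advice
string $A=A[0]\cdots A[m-1]$ and a nondeterministic RAM machine $\mathcal B$
without advice. On input $\vec x$, it guesses $b$ addresses
$i_1,\dots,i_b<m$ and runs $\mathcal B$ on
\begin{equation}\label{eq:input}
  \bigl(\vec x,\ (i_1,A[i_1]),\ \dots,\ (i_b,A[i_b])\bigr).
\end{equation}
Making all queries at the start is no restriction, since a nondeterministic
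machine can guess which ones it will need. Thus, if the machine evaluates $f$
in time $t$, then $f(\vec x)=1$ exactly when $\mathcal B$
accepts~\eqref{eq:input} within time $t$ for some choice of addresses.

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\chk_{A,b}$ be the boolean function whose input is a list
$(i_1,a_1),\dots,(i_b,a_b)$ of $\lceil\lg m\rceil$-bit integers $i_j$ and bits
$a_j$, and whose value is $1$ exactly when $i_j<m$ and $A[i_j]=a_j$ for all
$j\in[b]$. As in~\cite{KPS26}, the theorem reduces to encoding this function.

\begin{lemma}\label{lem:check}
Given $A\in\{0,1\}^m$ and $1\le b\le m$, one can construct an encoding of
$\chk_{A,b}$ with $\Ot(\sqrt{mb})$ clauses in deterministic time polynomial
in $m$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If no advice is read, apply Theorem~\ref{thm:robson}. Otherwise we may assume
$1\le b\le m$, as there are only $m$ bits to read. Use
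Theorem~\ref{thm:robson} to encode the statement that $\mathcal B$ accepts
$(\vec x,(i_1,a_1),\dots,(i_b,a_b))$ within time $t$. Conjoin this with the
encoding of $\chk_{A,b}$ on the same pairs $(i_j,a_j)$, using fresh auxiliary
variables, and declare the pairs to be auxiliary as well. By
Section~\ref{sec:model}, the result encodes $f$. It has
$\Ot(t+n+b\lg(2m))+\Ot(\sqrt{mb})=\Ot(t+\sqrt{mb})$ clauses, and both parts are
built in time polynomial in $n+t+m$.
\end{proof}

\subsection{Hashing with few collisions}\label{sec:hash}

Let $k\ge0$ and $\ell\ge1$ be integers, and put
\[
  B:=2^k,\qquad q:=2^\ell,\qquad d:=k+\ell,\qquad N:=2^d=Bq.
\]
We define a hash function $h_c\colon\F_2^d\to\F_2^k$ for each $c\in\F_q$. View
a vector $\xi\in\F_2^d$ as the list of coefficients of a polynomial of degree
less than $d$. The map $\xi\mapsto\xi(c)\in\F_q$ is $\F_2$-linear, so its
kernel has dimension at least $d-\ell=k$. Choose $k$ linearly independent
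vectors in this kernel, let $U_c$ be their span, and let $H_c$ be the
$k\times d$ matrix having them as rows. Set $h_c(r):=H_c\,r$.

A nonzero polynomial of degree less than $d$ has fewer than $d$ roots. Hence
\emph{each nonzero $\xi$ lies in at most $d-1$ of the spaces $U_c$}.

\begin{lemma}\label{lem:collisions}
Let $S\subseteq\F_2^d$ with $|S|\le B$. At most $dq|S|$ triples
$(r,r',c)\in S\times S\times\F_q$ satisfy $h_c(r)=h_c(r')$.
\end{lemma}

\begin{proof}
Let $F(\xi):=\sum_{r\in S}(-1)^{\langle\xi,r\rangle}$. Then $F(0)=|S|$, and
$\sum_{\xi}F(\xi)^2=N|S|$ by Parseval's identity. The average of
$(-1)^{\langle\xi,r+r'\rangle}$ over $\xi\in U_c$ is $1$ if $h_c(r)=h_c(r')$,
and is $0$ otherwise. So the number of triples is
\[
  \frac1B\sum_{c\in\F_q}\ \sum_{\xi\in U_c}F(\xi)^2
  \ \le\ \frac{q|S|^2+(d-1)N|S|}{B}
  \ \le\ dq|S|. \qedhere
\]
\end{proof}

Call $S\subseteq\F_2^d$ \emph{separated} if for every $r\in S$ there are at
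least $q/2$ points $c\in\F_q$ at which no other $r'\in S$ has
$h_c(r')=h_c(r)$.

\begin{lemma}\label{lem:partition}
Every $S\subseteq\F_2^d$ with $|S|\le B$ is a disjoint union of $K:=4d^2$
separated sets, some of which may be empty.
\end{lemma}

\begin{proof}
Give each element of $S$ one of $4d$ colors, uniformly and independently. A
\emph{conflict} of $r$ is a pair $(r',c)$ such that $r'\ne r$ has the same
color as $r$ and $h_c(r')=h_c(r)$. By Lemma~\ref{lem:collisions}, the expected
total number of conflicts is at most $q|S|/4$; fix a coloring with at most this
many. Set aside the elements with more than $q/2$ conflicts. There are at most
$|S|/2$ of them, and what remains of each color class is separated. Now repeat
with fresh colors on the elements set aside. Since $|S|\le2^k$, none are left
after $k+1\le d$ rounds.
\end{proof}

This partition will only serve to show that a satisfying assignment exists, so
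the algorithm that builds the formula never computes it.

\subsection{Proof of Lemma~\ref{lem:check}}

\begin{proof}
Let $B$ be the least power of two with $B\ge b$, and let $q$ be the least power
of two with $Bq^2\ge2m$. Since $B<2b\le 2m$, we have $q\ge2$, and minimality
gives $Bq^2<8m$. In the notation of Section~\ref{sec:hash},
\[
  N=Bq<4\sqrt{mb}\qquad\text{and}\qquad m\le Nq/2.
\]
Pad $A$ with zeros and cut it into $N$ consecutive blocks of $q/2$ bits,
indexed in binary by $r\in\F_2^d$. Let $P_r\in\F_2[X]$ be the polynomial of
degree less than $q/2$ whose coefficients are the bits of block $r$. We write
each $\sigma\in\F_q$ as a string of bits $\sigma[1],\dots,\sigma[\ell]$.

\paragraph{The clauses that store the advice.}
Introduce a selector variable $y_{g,r}$ for each group $g\in[K]$ and block $r$.
An assignment to the selectors defines the sets $S_g:=\{r\mid y_{g,r}=1\}$. A
\emph{cell} is a triple $(g,c,u)\in[K]\times\F_q\times\F_2^k$, and its
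\emph{occupants} are the blocks $r\in S_g$ with $h_c(r)=u$. For each cell, each
$s\in[\ell]$, and each $v\in\{0,1\}$, introduce a variable $z^{s,v}_{g,c,u}$
and the clause
\begin{equation}\label{eq:clauses}
  \overline{z^{s,v}_{g,c,u}}\ \lor
  \bigvee_{\substack{r\,:\ h_c(r)=u,\\ P_r(c)[s]=v}} y_{g,r}.
\end{equation}
Say that the cell \emph{shows} $\sigma\in\F_q$ if $z^{s,\sigma[s]}_{g,c,u}=1$
for all $s\in[\ell]$. If the clauses~\eqref{eq:clauses} hold, then every bit of
a value shown by the cell agrees with $P_r(c)$ for some occupant $r$. In
particular:
\begin{equation}\label{eq:truthful}
  \text{if $r$ is the only occupant of $(g,c,u)$ and this cell shows $\sigma$,
  then $\sigma=P_r(c)$.}
\end{equation}

\paragraph{The verifier.}
The rest of the formula does not depend on $A$. It describes a nondeterministic
RAM machine $\mathcal V$ whose input consists of the pairs $(i_j,a_j)$, the
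variables $y$ and $z$, and a constant string listing $m,b,k,\ell$, an
irreducible polynomial defining $\F_q$, and the matrices $H_c$. The machine
accepts if all of the following checks pass.
\begin{enumerate}
\item Check that $\sum_g|S_g|\le B$. Then count the occupants of every cell, by
  computing $h_c(r)$ for all $g\in[K]$, $r\in S_g$, and $c\in\F_q$.
\item For each $j\in[b]$, check that $i_j<m$, and let $r$ and $e$ be the
  quotient and remainder of $i_j$ upon division by $q/2$. Thus $A[i_j]$ is the
  coefficient of $X^e$ in $P_r$. Guess a group $g$ with $r\in S_g$, and guess a
  polynomial $Q\in\F_2[X]$ of degree less than $q/2$ in which $X^e$ has
  coefficient $a_j$. Check that, for at least $q/2$ points $c\in\F_q$, the cell
  $(g,c,h_c(r))$ has exactly one occupant and shows $Q(c)$.
\end{enumerate}
The input and the table of counts have size $\Ot(N)$. The two steps compute at
most $2Bq=2N$ hash values, and evaluate $b$ polynomials on all of $\F_q$, which
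takes $b\cdot\Ot(q)=\Ot(N)$ field operations by Theorem~\ref{thm:fft}. Each
hash value, field operation, or memory access costs time polynomial in
$d=\lg N$. Hence every computation of $\mathcal V$ takes time $\Ot(N)$.

Our formula is the conjunction of the clauses~\eqref{eq:clauses}, the encoding
of $\mathcal V$ from Theorem~\ref{thm:robson}, and unit clauses that fix the
constant string. All variables except the pairs $(i_j,a_j)$ are auxiliary.

\paragraph{Correctness.}
Suppose that the formula is satisfied. Fix an accepting computation of
$\mathcal V$ and an index $j$, and let $r,e,g,Q$ be as in step~2. Since
$r\in S_g$, the block $r$ occupies every cell $(g,c,h_c(r))$. So step~2
and~\eqref{eq:truthful} give $Q(c)=P_r(c)$ at $q/2$ or more points. Both
polynomials have degree less than $q/2$, so $Q=P_r$. Comparing the coefficients
of $X^e$ yields $a_j=A[i_j]$.

Conversely, suppose that $i_j<m$ and $a_j=A[i_j]$ for all $j$. The addresses
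lie in at most $b\le B$ blocks. By Lemma~\ref{lem:partition}, these blocks can
be partitioned into separated sets $S_1,\dots,S_K$; set the selectors
accordingly. Set each $z$-variable to the value of the disjunction of selectors
in its clause. This satisfies~\eqref{eq:clauses}, and for all $r\in S_g$ and
$c\in\F_q$ it makes the cell $(g,c,h_c(r))$ show $P_r(c)$. Step~1 passes. In
step~2, guess the group $g$ containing $r$ and the polynomial $Q=P_r$; the
check passes because $S_g$ is separated. Thus $\mathcal V$ accepts, and the
assignment extends to one that satisfies the whole formula.

\paragraph{Size and construction time.}
There are $2\ell\cdot KqB=8d^2\ell N$ clauses of the form~\eqref{eq:clauses}
and $\Ot(N)$ other clauses, for a total of $\Ot(\sqrt{mb})$. We find the
irreducible polynomial by exhaustive search and the matrices $H_c$ by Gaussian
elimination. The clauses~\eqref{eq:clauses} can then be written down directly,
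and Theorem~\ref{thm:robson} supplies the encoding of $\mathcal V$. Since
$N<4m$, all of this takes deterministic time polynomial in $m$.
\end{proof}

\section*{AI Methodology}

The proof and the text of this paper were produced by an AI model (Claude). The
argument has not been checked in a proof assistant.

\end{document}
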